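\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[VMO coefficients and general boundary conditions]
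{A short proof of weighted estimates for parabolic equations with VMO coefficients and general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the weighted $L_p(L_q)$-estimate of Dong and Gallarati for higher-order parabolic equations on the half space with VMO coefficients and variable boundary operators of Lopatinskii--Shapiro type. The leading coefficients $a$ are frozen at a constant $z$, the constant-coefficient estimate is applied with the Muckenhoupt weight $e^{-|a-z|/\eps}$, and the result is integrated in $z$. Neither mean oscillation estimates for solutions nor commutator theorems are needed. We also correct two points in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a priori estimates for the problem
\begin{equation}\label{prob}
\begin{cases}
u_t+(\lambda+A)u=f & \text{in } (-\infty,T)\times\R^d_+,\\
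B_ju|_{x_1=0}=g_j & \text{on } (-\infty,T)\times\R^{d-1},\quad j=1,\dots,m.
\end{cases}
\end{equation}
Here $A$ is elliptic of order $2m$, and its leading coefficients have small mean oscillation on small parabolic cylinders. The operators $B_j$ have orders $m_j<2m$ and variable coefficients, and are tied to $A$ only by the Lopatinskii--Shapiro condition.

Dong and Gallarati \cite[Theorem 3.2]{DG2} estimated the solutions of \eqref{prob} in $L_p(L_q)$, for all $p,q\in(1,\infty)$ and with an $A_p$-weight in time. We give a new proof of their result, which is Theorem \ref{main} below. Read literally, the statement in \cite{DG2} is false, and we make two corrections. The ellipticity and Lopatinskii--Shapiro conditions have to hold uniformly, and the norm of $g_j$ has to include the usual $\lambda$-dependent term. Remarks \ref{rem:unif} and \ref{rem:lambda} give counterexamples to the uncorrected statement. In all other respects our hypotheses are the same or weaker.

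The proof in \cite{DG2} rests on the mean oscillation estimates and the main theorem of \cite{DG1}, which in turn use \cite{DHP}. It also needs the results of \cite{Lin} on inhomogeneous boundary data, the interior theory of \cite{DK11}, and a weighted sharp function theorem from \cite{DK18}. We replace all of this by one observation. Let $a$ be the vector of leading coefficients of $A$ and let $z$ be a constant vector. If $\|a\|_{\BMO}$ is small compared with $\eps$, then $\psi_z=e^{-|a-z|/\eps}$ is an $A_q$-weight. The weighted estimate for the operator with coefficients $z$ therefore gives
\[
\int|D^{2m}u|^q\psi_z\le C\int\big(|f|^q+|a-z|^q|D^{2m}u|^q\big)\psi_z+\text{boundary terms}.
\]
Integration in $z$ removes the weight and turns $|a-z|^q$ into $\eps^q$, so that this term can be absorbed. Only values $z$ close to those taken by $a$ on the support of $u$ are needed. For this reason variable boundary operators can then be handled by an ordinary perturbation argument. Apart from classical facts on weights, Fourier analysis and Sobolev spaces, everything is proved below, including the constant-coefficient estimate.

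Equations with VMO coefficients have been treated by two methods. The first uses commutators of singular integrals. It is due to Chiarenza, Frasca, and Longo \cite{CFL}; see \cite{DP} for oblique derivative problems and \cite{HHH} for weighted estimates for higher-order systems in the whole space. The second, which \cite{DG1,DG2} follow, is Krylov's method of mean oscillation estimates \cite{Kry,DK11,DK18}. Our argument is closer to the first. Exponentials of BMO functions were used as weights by Coifman, Rochberg, and Weiss \cite{CRW} to bound commutators; see also \cite{ABKP}. We have not seen the integration over frozen coefficients elsewhere.

For continuous coefficients, the theory of general boundary conditions goes back to \cite{ADN,AV}, and mixed-norm estimates are in \cite{DHP,DHP07,Lin}. Our treatment of constant coefficients uses the classical Poisson kernels of these works. The passage from $p=q$ to $p\ne q$ by extrapolation is the one in \cite{DK18,DG2}.

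Section \ref{sec:prelim} collects facts on weights and boundary norms, and Section \ref{sec:main} contains the assumptions and the theorem. The constant-coefficient estimate and the integration argument are in Section \ref{sec:aux}. The proof is completed in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For $X=(t,x)=(t,x_1,x')\in\R^{d+1}$ put $X'=(t,x')$ and $|X|=|t|^{1/2m}+|x|$. The cylinder $Q_r(X)=(t-r^{2m},t)\times B_r(x)$ has measure $cr^n$, where $n=d+2m$. We write $(f)_Q$ for the mean of $f$ over $Q$ and $\osc(f,Q)=(|f-(f)_Q|)_Q$. The supremum of $\osc(f,Q)$ over all cylinders is $\|f\|_{\BMO}$. Throughout, $p,q\in(1,\infty)$.

\subsection{$A_p$-weights}
On $\R$, $\R\times\R^{d-1}$, and $\R\times\R^d$, the maximal operator $M$ and the constants
\[
[W]_q=\sup_Q\,(W)_Q\,(W^{1-q'})_Q^{q-1}
\]
are defined with cylinders (intervals on $\R$). The class $A_q$ consists of the weights with $[W]_q<\infty$. Our constants depend on a weight only through an upper bound for $[W]_q$. A weight $\omega\in A_q(\R)$ is also an $A_q$-weight as a function of $(t,x)$. An $A_q$-weight on a half line extends to one on $\R$ by even reflection.

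We use the following standard results.
\begin{enumerate}[(W1)]
\item If $W\in A_q$, then $M$ is bounded on $L_q(W)$ and on $L_{q'}(W^{1-q'})$; see \cite[Chapter V]{Stein} and \cite[Theorem 2.2]{DK18}.
\item (Mikhlin's theorem.) Let $P\in C^\infty(\R^{d+1})$ satisfy
\[
|\partial_\tau^l\partial_\xi^\gamma P(\tau,\xi)|\le C_{l\gamma}(|\tau|^{1/2m}+|\xi|)^{-2ml-|\gamma|}\quad\text{for all } l,\gamma.
\]
Then the Fourier multiplier $P$ is bounded on $L_q(W)$ for $W\in A_q(\R^{d+1})$. This is weighted Calder\'on--Zygmund theory for the parabolic metric; see \cite{Lor}.
\item (Rubio de Francia's theorem, as in \cite[Theorem 2.5]{DK18}.) For $\omega\in A_p(\R)$ there is $\Lambda=\Lambda(p,q,[\omega]_p)$ with the following property. If $\|\phi\|_{L_q(\tilde\omega)}\le C\|\psi\|_{L_q(\tilde\omega)}$ for all $\tilde\omega$ with $[\tilde\omega]_q\le\Lambda$, then $\|\phi\|_{L_p(\omega)}\le4C\|\psi\|_{L_p(\omega)}$.
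\end{enumerate}
By (W1), Fubini's theorem, and (W3), for $\omega\in A_p(\R)$ we have
\begin{equation}\label{FS}
\Big\|\Big(\int(M\phi_y)^q\,dy\Big)^{1/q}\Big\|_{L_p(\omega)}\le C\Big\|\Big(\int|\phi_y|^q\,dy\Big)^{1/q}\Big\|_{L_p(\omega)},
\end{equation}
and likewise for sums. The next lemma is well known \cite{CRW,ABKP}.

\begin{lemma}\label{lem:exp}
Let $\omega\in A_q(\R)$. There are $\eps_0,\Lambda_0>0$, depending only on $m,d,q,[\omega]_q$, such that $[\omega e^\phi]_q\le\Lambda_0$ for every real function $\phi$ on $\R^{d+1}$ with $\|\phi\|_{\BMO}\le\eps_0$.
\end{lemma}

\begin{proof}
Both $\omega$ and $\omega^{1-q'}$ satisfy a reverse H\"older inequality with some exponent $r>1$. If $\eps_0$ is small, the John--Nirenberg inequality gives $(e^{r'q'|\phi-(\phi)_Q|})_Q\le C$. By H\"older's inequality,
\[
(\omega e^\phi)_Q\le C(\omega)_Q\,e^{(\phi)_Q},\qquad
\big((\omega e^\phi)^{1-q'}\big)_Q\le C(\omega^{1-q'})_Q\,e^{(1-q')(\phi)_Q}.
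\]
The exponentials cancel in the product that defines $[\omega e^\phi]_q$.
\end{proof}

\subsection{Function spaces and notation}
Let $T\in(-\infty,\infty]$, $I=(-\infty,T)$, and $\Omega=I\times\R^d_+$. We put
\[
D=-i(\partial_1,\dots,\partial_d),\qquad \cD u=\big(u_t,(D^\alpha u)_{|\alpha|\le2m}\big).
\]
The symbol $\|\cdot\|_q$ stands for the $L_q$-norm in the space variables that are left free. For functions on $\Omega$ or on $I\times\R^{d-1}$, $\|f\|_{p,q,\omega}$ is the norm of $t\mapsto\|f(t)\|_q$ in $L_p(I,\omega)$. The space $W^{1,2m}_{p,q,\omega}(\Omega)$ is normed by $\|\cD u\|_{p,q,\omega}$. For $\omega\in A_p$, extension, truncation, and mollification show that restrictions of functions in $C_c^\infty(\R^{d+1})$ are dense in it.

Fix a smooth $\varphi$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. For $l\ge0$ let $S_l$ be the multiplier $\varphi(2^{-l}\xi)$ and $\Delta_l=S_l-S_{l-1}$. Operators with a negative index are zero, and a superscript $t$ or $x$ indicates action in $t$ or in $x'$. The Besov and Triebel--Lizorkin norms are
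\begin{align*}
\|h\|_{\B^\sigma_{q,q}}&=\Big(\sum_l2^{l\sigma q}\|\Delta_l^xh\|_q^q\Big)^{1/q},\\
\|g\|_{F^k_{p,q}(\R,\omega;L_q)}&=\Big\|\Big(\sum_l2^{lkq}\|\Delta_l^tg(\cdot)\|_q^q\Big)^{1/q}\Big\|_{L_p(\R,\omega)}.
\end{align*}
The norm of $F^k_{p,q}(I,\omega;L_q)$ is the infimum over all extensions to $\R$. If $d=1$, the spaces on $\R^{d-1}$ are just $\C$. We also need the parabolic blocks
\[
\Pi_l=S^t_{2ml}S^x_l-S^t_{2m(l-1)}S^x_{l-1},\qquad l\ge0.
\]
Finally, H\"older's inequality gives, for $\eps>0$ and $c_l\ge0$,
\begin{equation}\label{schur}
\int_0^\infty\Big(\sum_l\min\{(2^lr)^\eps,(2^lr)^{-\eps}\}\,c_l\Big)^q\,\frac{dr}r\le C\sum_lc_l^q.
\end{equation}

\subsection{Boundary norms and traces}
Let $s\in\{1,\dots,2m\}$, $\sigma=s-1/q$, and $k=\sigma/2m\in(0,1)$. Recall from \cite{Tri} that $\B^\sigma_{q,q}$ is the trace space of $W^s_q(\R^d_+)$ and an interpolation space between $L_q$ and $W^s_q$. Its norm is equivalent to $\|h\|_q+[h]_\sigma$, where $[h]_\sigma$ is the homogeneous Slobodetskii seminorm. For $g$ on $I\times\R^{d-1}$ and $t\in I$ put
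\begin{gather*}
V_rg(t)=\frac1r\int_{I\cap(t-r,t+r)}\|g(t)-g(t')\|_q\,dt',\qquad
\Theta g(t)=\Big(\int_0^\infty\big(r^{-k}V_rg(t)\big)^q\,\frac{dr}r\Big)^{1/q},\\
\cN_sg(t)=\|g(t)\|_q+[g(t)]_\sigma+\Theta g(t).
\end{gather*}
For a function $b$ on $\R\times\R^{d-1}$ put
\[
\|b\|_{(s)}=\sum_{|\gamma|\le s}\|D_{x'}^\gamma b\|_\infty+\sup_{t\ne t'}\frac{\|b(t)-b(t')\|_\infty}{|t-t'|^{s/2m}}.
\]
The facts in the next lemma are essentially known; see \cite{DHP07,Lin} for traces and \cite{MV} for difference norms. We include their short proofs.

\begin{lemma}\label{lem:bdry}
Let $\omega\in A_p(\R)$.
\begin{enumerate}[\rm(a)]
\item $\cN_s(bg)\le C\|b\|_{(s)}\,\cN_sg$ on $I$.
\item If $v\in W^{1,2m}_{p,q,\omega}(\Omega)$, $|\beta|\le2m-s$, and $g=D^\beta v|_{x_1=0}$, then $\|\cN_sg\|_{L_p(I,\omega)}\le C\|\cD v\|_{p,q,\omega}$.
\item $\|\Theta g\|_{L_p(I,\omega)}\le C\|g\|_{F^k_{p,q}(I,\omega;L_q)}$.
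\item Let $p=q$. Let $\tilde g,\tilde\omega$ be the even extensions of $g,\omega|_I$ across $t=T$, or $g,\omega$ themselves if $T=\infty$. Then
\[
\sum_l2^{l\sigma q}\|\Pi_l\tilde g\|^q_{L_q(\R\times\R^{d-1},\tilde\omega)}\le C\|\cN_sg\|^q_{L_q(I,\omega)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $b(t)$ is bounded on $L_q$ and $W^s_q$, hence on $\B^\sigma_{q,q}$. Moreover,
\[
V_r(bg)(t)\le C\|b\|_{(s)}\big(V_rg(t)+\min\{1,r^{s/2m}\}\|g(t)\|_q\big),
\]
and $0<k<s/2m$.

(b) The classical trace theorem gives $\|g(t)\|_{\B^\sigma_{q,q}}\le C\|\cD v(t)\|_q$. Since $V_rg\le CM(1_I\|g(\cdot)\|_q)$, only the part $r\le1$ of $\Theta g$ remains. For $w\in W^{2m}_q(\R^d_+)$ and $0<h\le1$,
\[
\|D^\beta w(0,\cdot)\|_q\le Ch^{s-1}\int_0^h\big(h^{-2m}\|w(y,\cdot)\|_q+\|D^{2m}w(y,\cdot)\|_q\big)\,dy.
\]
Indeed, for $h=1$ apply Taylor's formula in $y$ to $D_{x'}^{\beta'}w$, where $\beta=(\beta_1,\beta')$, and use $\|D_{x'}^{\beta'}w\|_q\le C\|w\|_q+C\|D_{x'}^{2m}w\|_q$. Then rescale, noting that $h^{2m-|\beta|}\le h^s$.

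Take $w=v(t)-v(t')$ and $r=h^{2m}$, and average over $|t'-t|<r$. This gives
\[
r^{-k}V_rg(t)\le Ch^{1/q}\cdot\frac1h\int_0^hH_y(t)\,dy,\qquad H_y=M\big(1_I\|\cD v(\cdot,y,\cdot)\|_q\big).
\]
By Hardy's inequality, $\int_0^1(r^{-k}V_rg)^q\,dr/r\le C\int_0^\infty H_y^q\,dy$. Now apply \eqref{FS}.

(c) It suffices to treat $I=\R$. Put $\phi_l=\|\Delta^t_lg(\cdot)\|_q$. Since $\|\partial_t\Delta_l^tg\|_q\le C2^lM\phi_l$, we have $V_r\Delta^t_lg\le C\min\{1,2^lr\}MM\phi_l$. Sum in $l$. By \eqref{schur}, $(\Theta g)^q\le C\sum_l(2^{lk}MM\phi_l)^q$, and we apply \eqref{FS} twice.

(d) For $T<\infty$ we have $\cN_s\tilde g(t)\le2\cN_sg(\min\{t,2T-t\})$, so we may assume $I=\R$. The term $l=0$ is covered by (W1). For $l\ge1$,
\[
\Pi_l=S^x_l\big(S^t_{2ml}-S^t_{2m(l-1)}\big)+S^t_{2m(l-1)}\Delta^x_l.
\]
The operator in parentheses is convolution with $2^{2ml}\psi(2^{2ml}t)$, where $\psi$ is a fixed Schwartz function of mean zero. Hence
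\[
\|\Pi_lg(t)\|_q\le C\sum_{\nu\ge0}2^{-\nu}V_{2^{\nu-2ml}}g(t)+CM\big(\|\Delta_l^xg(\cdot)\|_q\big)(t).
\]
Multiply by $2^{l\sigma}$ and take the $\ell_q$-norm in $l$. As $V_r\le2V_{r'}$ for $r\le r'\le2r$, the first term contributes at most $C\sum_\nu2^{-\nu(1-k)}\Theta g(t)\le C\Theta g(t)$. For the second, integrate against $\omega$ and use (W1).
\end{proof}

\section{Assumptions and main result}\label{sec:main}

Consider the operators with complex coefficients
\[
A=\sum_{|\alpha|\le2m}a_\alpha(t,x)D^\alpha,\qquad B_j=\sum_{|\beta|\le m_j}b_{j\beta}(t,x)D^\beta,\quad 0\le m_j<2m.
\]
Collect their leading coefficients in the vectors $a=(a_\alpha)_{|\alpha|=2m}\in\C^N$ and $b=(b_{j\beta})_{1\le j\le m,\,|\beta|=m_j}$. Put
\[
s_j=2m-m_j,\qquad k_j=1-\frac{m_j}{2m}-\frac1{2mq}.
\]
For any such vectors $z$ and $b$, let $A^z$ and $B_j^b$ be the homogeneous operators with these coefficients.

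\subsection{Assumptions on $A$ and $B_j$}
A constant vector $z$ is \emph{elliptic} if $\re A^z(\xi)>0$ for $\xi\in\R^d\setminus\{0\}$. A constant pair $(z,b)$ is \emph{admissible} if $z$ is elliptic and the Lopatinskii--Shapiro condition holds. This means that for all $h\in\C^m$, $\re\zeta\ge0$, and $\xi'\in\R^{d-1}$ with $(\zeta,\xi')\ne0$, the problem
\begin{equation}\label{ode}
\zeta\phi+A^z(D_y,\xi')\phi=0\quad(y>0),\qquad B^b_j(D_y,\xi')\phi(0)=h_j\quad(1\le j\le m)
\end{equation}
has exactly one solution that tends to $0$ as $y\to\infty$.

Fix $K>0$, $R_0\in(0,1]$, a compact set $\cE$ of elliptic vectors, and a compact set $\cK$ of admissible pairs. We assume the following, with $\rho>0$ to be chosen.
\begin{enumerate}
\item[\bf(A)] The $a_\alpha$ are measurable, $|a_\alpha|\le K$, and $a\in\cE$ almost everywhere. For $|\alpha|=2m$, $r\le R_0$, and $x_1\ge0$, we have $\osc(a_\alpha,Q_r(X)\cap\R^{d+1}_+)\le\rho$.
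\item[\bf(B)] The $b_{j\beta}$ and their $x$-derivatives up to order $s_j$ are bounded by $K$, and $|b_{j\beta}(t,x)-b_{j\beta}(t',x)|\le K|t-t'|^{s_j/2m}$.
\item[\bf(LS)] $(a(X),b(X))\in\cK$ for almost every $X$ with $0<x_1\le2R_0$.
\end{enumerate}

\begin{theorem}\label{main}
Let $T\in(-\infty,\infty]$, $p,q\in(1,\infty)$, and $\omega\in A_p(\R)$. There are $\rho\in(0,1)$ and $C\ge1$, depending only on $m,d,K,p,q,[\omega]_p,\cE,\cK$, with the following property. Assume {\rm(A)}, {\rm(B)}, and {\rm(LS)}, and let $\lambda\ge\lambda_0:=CR_0^{-2m}$. Then every solution $u\in W^{1,2m}_{p,q,\omega}(\Omega)$ of \eqref{prob} satisfies
\begin{multline}\label{est}
\|u_t\|_{p,q,\omega}+\sum_{|\alpha|\le2m}\lambda^{1-\frac{|\alpha|}{2m}}\|D^\alpha u\|_{p,q,\omega}\le C\|f\|_{p,q,\omega}\\
+C\sum_{j=1}^m\Big(\|g_j\|_{F^{k_j}_{p,q}(I,\omega;L_q)}+\|g_j\|_{L_p(I,\omega;\B^{2mk_j}_{q,q})}+\lambda^{k_j}\|g_j\|_{p,q,\omega}\Big).
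\end{multline}
\end{theorem}

For coefficients independent of $t$, the corresponding elliptic estimate follows by applying the theorem to $\chi(t)u(x)$ with a fixed $\chi\in C_c^\infty(\R)$.

\begin{remark}\label{rem:unif}
The sector conditions (E)$_\theta$ and (LS)$_\theta$ of \cite{DG2}, where $\theta<\pi/2$, imply ellipticity and admissibility at each point. The sets $\cE$ and $\cK$ express that these properties hold uniformly. This is tacitly used in \cite{DG2}, where the constants for the frozen operators do not depend on $a$, and it cannot be omitted.

For ellipticity, consider $A=-(1+t^2)^{-1}\Delta$ with the Dirichlet condition and $\omega=1$. Translating a test function to $t=-\infty$ would give the false inequality $\|D^2u\|\le C\|u_t+\lambda u\|$.

For admissibility, take $d=2$, $T=\infty$, and
\[
A=D_1^2+(1+\eps)D_2^2,\qquad B_1=D_1+i\phi(t,x)D_2,
\]
where $\phi\in C_c^\infty$, $0\le\phi\le1$, and $\phi=1$ near the origin. Unique solvability of \eqref{ode} can fail only at $\zeta=(\phi^2-1-\eps)\xi_2^2<0$. So the hypotheses of \cite{DG2} hold for all $\eps\in(0,1]$ with the same $\theta,K,R_0,b$. An estimate with constants independent of $\eps$ would persist for $\eps=0$. Now take $u=\chi(t,x)e^{-r(x_1+ix_2)}$, with $\chi$ smooth, $\chi(0)\ne0$, and $\phi=1$ on $\supp\chi$. As $r\to\infty$, the left side of \eqref{est} is of order $r^{2-1/q}$, while the right side is $O(r^{1-1/q})$.

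On the other hand, we do not need the assumptions of \cite{DG2} on the limits of the $b_{j\beta}$ at infinity.
\end{remark}

\begin{remark}\label{rem:lambda}
The last term of \eqref{est} is missing in \cite{DG2}. It is necessary if $C$ is to be independent of $\lambda$. For $A=-\Delta$, $B_1u=u$, and $u=\chi(t,x')e^{-\sqrt\lambda x_1}$ with $\chi\in C_c^\infty$, the data $f$ and $g_1=\chi$ stay bounded as $\lambda\to\infty$, whereas $\lambda\|u\|_{p,q,\omega}=c\lambda^{k_1}$. For fixed $\lambda$ the extra term is controlled by the Besov term, so the inequality printed in \cite{DG2} holds with $C$ replaced by $C\lambda^{\max_jk_j}$.
\end{remark}

\section{Two auxiliary results}\label{sec:aux}

In this section $p=q$, $\omega\in A_q(\R)$, and $b$ is constant. We abbreviate
\[
\|f\|=\|f\|_{q,q,\omega},\qquad \langle g\rangle_j=\|\cN_{s_j}(g|_{x_1=0})\|_{L_q(I,\omega)},\qquad L^z=\partial_t+1+A^z.
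\]

We first recall the solution of \eqref{ode}. Let $(z,b)$ be admissible and put $\kappa=|\zeta|^{1/2m}+|\xi'|$. The polynomial $\pi(\xi_1)=\zeta+A^z(\xi_1,\xi')$ has no real roots. Since the decaying solutions form a space of dimension $m$, it has $m$ roots in each half plane. Enclose them by contours $\Gamma_\pm$ in the respective half planes. The functions
\[
\phi_l(y)=\int_{\Gamma_+}\frac{\xi_1^{l-1}e^{iy\xi_1}}{\pi(\xi_1)}\,d\xi_1,\qquad 1\le l\le m,
\]
are a basis of the decaying solutions, because a nonzero polynomial of degree less than $m$ cannot cancel $m$ poles. Thus the matrix $(B_j^b(D_y,\xi')\phi_l(0))_{j,l}$ is invertible. The number of roots inside $\Gamma_+$ and this invertibility persist under small perturbations. By homogeneity only the compact set $\{\kappa=1,\ \re\zeta\ge0\}$ matters. Hence admissibility, like ellipticity, is an open condition. Fix $\delta_0>0$ such that the closed $2\delta_0$-neighborhoods $\cE'$ of $\cE$ and $\cK'$ of $\cK$ still consist of elliptic vectors and admissible pairs, respectively.

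\begin{lemma}\label{lem:const}
Let $W\in A_q(\R^{d+1})$ satisfy $W\le\omega$, and let $v\in C_c^\infty(\R^{d+1})$. If $(z,b)\in\cK'$, then
\begin{equation}\label{const}
\int_\Omega|\cD v|^qW\le C\int_\Omega|L^zv|^qW+C\sum_j\langle B_j^bv\rangle_j^q.
\end{equation}
If $v=0$ for $x_1\le0$, then \eqref{const} holds for all $z\in\cE'$, without the last sum. The constant depends only on $m,d,q,[\omega]_q,[W]_q,\cE',\cK'$.
\end{lemma}

\begin{proof}
\emph{Symbols.} Let $p_j(y,\zeta,\xi')$ solve \eqref{ode} with $h$ the $j$th unit vector. With $\Gamma_-$ oriented clockwise, put
\[
e_j(y,\zeta,\xi')=\frac1{2\pi}\int_{\Gamma_-}\frac{B_j^b(\xi_1,\xi')e^{-iy\xi_1}}{\zeta+A^z(\xi_1,\xi')}\,d\xi_1,\qquad y>0.
\]
Near each point of $\cK'\times\{\kappa=1,\ \re\zeta\ge0\}$ the contours can be kept fixed. Hence $p_j$ and $e_j$ are holomorphic in $(\zeta,\xi')$ there, and each of their $y$-derivatives is $O(e^{-cy})$. By compactness these bounds are uniform. Moreover,
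\[
p_j(y,r^{2m}\zeta,r\xi')=r^{-m_j}p_j(ry,\zeta,\xi'),\qquad e_j(y,r^{2m}\zeta,r\xi')=r^{1-s_j}e_j(ry,\zeta,\xi').
\]
Now set $\zeta=1+i\tau$, so that $\kappa\ge1$. Say that $P(\tau,\xi')$ has \emph{type} $(\nu,y)$ if
\[
|\partial_\tau^l\partial_{\xi'}^\gamma P|\le C_{l\gamma}\,\kappa^{\nu-2ml-|\gamma|}e^{-cy\kappa}\quad\text{for all } l,\gamma.
\]
Let $P_j(y)$ be the vector with entries $i\tau p_j$ and $(\xi')^{\alpha'}D_y^{\alpha_1}p_j$, $|\alpha|\le2m$. By Cauchy's inequalities and homogeneity, $P_j(y)$ has type $(s_j,y)$ and $e_j(y)$ has type $(1-s_j,y)$.

The symbol of $\Pi_l$ is supported where $\kappa\simeq2^l$. If $P$ has type $(\nu,y)$, integration by parts therefore bounds the kernel of $P\Pi_l$ at $Y'\in\R\times\R^{d-1}$ by
\begin{equation}\label{kernel}
C2^{l(\nu+n-1)}e^{-c2^ly}(1+2^l|Y'|)^{-n-1}.
\end{equation}

\emph{Representation.} Let $F=1_{\{x_1>0\}}L^zv$ and $g_j=B_j^bv|_{x_1=0}$. Let $w=(L^z)^{-1}F$ be the solution in the whole space, and denote the Fourier transform in $(t,x')$ by a hat. Closing the contour in the fundamental solution of the ordinary differential equation gives
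\[
B_j^b(D_y,\xi')\hat w(0)=\int_0^\infty e_j(y)\hat F(y)\,dy.
\]
For $x_1>0$ the function $\hat v-\hat w$ is a decaying solution of the homogeneous equation. It is therefore determined by its boundary data, and we obtain
\begin{equation}\label{rep}
\cD v=\cT F-\cR F+\sum_j\cP_jg_j\qquad(x_1>0),
\end{equation}
where $\cT=\cD(L^z)^{-1}$ and
\[
\widehat{\cR F}(x_1)=\sum_j\int_0^\infty P_j(x_1)e_j(y)\hat F(y)\,dy,\qquad \widehat{\cP_jg}(x_1)=P_j(x_1)\hat g.
\]
If $v=0$ for $x_1\le0$, then $v=w$, and only the term $\cT F$ is present.

For fixed $x_1,y>0$, all these symbols extend to bounded holomorphic functions on $\re\zeta>1$. By the Paley--Wiener theorem the operators are causal: their values before time $T$ depend only on the data before time $T$. On $\Omega$ we may thus replace $F$ by $1_IF$, and $g_j$ by the extension $\tilde g_j$ of Lemma \ref{lem:bdry}(d). It remains to bound the three terms.

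\emph{The term $\cT F$.} Since $|1+i\tau+A^z(\xi)|\ge c(1+|\tau|+|\xi|^{2m})$, (W2) shows that $\cT$ is bounded on $L_q(W)$.

\emph{The term $\cR F$.} The symbol $P_j(x_1)e_j(y_1)$ has type $(1,x_1+y_1)$. Summing \eqref{kernel} in $l$, we see that the kernel of $\cR$ is at most $C\varrho^{-n}$, where $\varrho=x_1+y_1+|X'-Y'|$. Let $h(Z)$ be the distance of $Z\in\R^{d+1}_+$ to the boundary. The points $Z$ with $\varrho<h(Z)<2\varrho$ and $|Z'-X'|<\varrho$ fill a set of measure $c\varrho^n$. Each of them lies within distance $3h(Z)$ of both $X$ and $Y$. Hence
\[
\varrho^{-n}\le C\int_{\R^{d+1}_+}h(Z)^{-2n}\,1_{\{|X-Z|<3h(Z)\}}\,1_{\{|Y-Z|<3h(Z)\}}\,dZ.
\]
As in the usual proof for sparse operators \cite{CMP}, this and (W1) give
\[
\int_{\R^{d+1}_+}|\cR F|\,|G|\le C\int MF\,MG\le C\|F\|_{L_q(W)}\|G\|_{L_{q'}(W^{1-q'})}.
\]
So $\cR$ is bounded on $L_q(W)$.

\emph{The terms $\cP_j\tilde g_j$.} Here we use $W\le\omega$. By \eqref{kernel} and the identity $\Pi_l=(\Pi_{l-1}+\Pi_l+\Pi_{l+1})\Pi_l$,
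\[
|P_j(y)\Pi_l\tilde g_j|\le C2^{ls_j}e^{-c2^ly}M(\Pi_l\tilde g_j).
\]
Taking norms on $\R\times\R^{d-1}$ and using (W1), we get
\[
y^{1/q}\|P_j(y)\tilde g_j\|_{L_q(\tilde\omega)}\le C\sum_l(2^ly)^{1/q}e^{-c2^ly}\,2^{l(s_j-1/q)}\|\Pi_l\tilde g_j\|_{L_q(\tilde\omega)}.
\]
Now \eqref{schur} and Lemma \ref{lem:bdry}(d) yield $\|\cP_j\tilde g_j\|\le C\langle g_j\rangle_j$.
\end{proof}

The next proposition is the only place where the roughness of $a$ is dealt with.

\begin{proposition}\label{prop:freeze}
There are $\rho_1,C>0$, depending only on $m,d,q,[\omega]_q,\cE,\cK$, with the following property. Let $a:\R^{d+1}\to\C^N$ be bounded with $\|a\|_{\BMO}\le\rho_1$, and let $v\in C_c^\infty(\R^{d+1})$. If $\dist((a(X),b),\cK)\le\delta_0$ for almost every $X\in\Omega\cap\supp v$, then
\begin{equation}\label{freeze}
\|\cD v\|\le C\|L^av\|+C\sum_j\langle B_j^bv\rangle_j.
\end{equation}
If instead $v=0$ for $x_1\le0$ and $\dist(a(X),\cE)\le\delta_0$ for almost every $X\in\Omega\cap\supp v$, then \eqref{freeze} holds without the last sum.
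\end{proposition}

\begin{proof}
Let $U=\{z:(z,b)\in\cK'\}$ in the first case and $U=\cE'$ in the second. Let $0<\eps\le\delta_0$, and put $\rho_1=\eps\eps_0/2$ with $\eps_0$ from Lemma \ref{lem:exp}. For $z\in U$ define
\[
\psi_z(X)=e^{-|a(X)-z|/\eps}.
\]
Then $\psi_z\le1$ and $\|\log\psi_z\|_{\BMO}\le2\rho_1/\eps=\eps_0$, so $[\omega\psi_z]_q\le\Lambda_0$. Since $|L^zv|\le|L^av|+|a-z|\,|\cD v|$, Lemma \ref{lem:const} with $W=\omega\psi_z$ gives
\[
\int_\Omega|\cD v|^q\psi_z\,\omega\le C\int_\Omega\big(|L^av|^q+|a-z|^q|\cD v|^q\big)\psi_z\,\omega+C\sum_j\langle B_j^bv\rangle_j^q,
\]
with $C$ independent of $z$ and $\eps$. We integrate this over the bounded set $U\subset\C^N$. For almost every $X\in\Omega\cap\supp v$, the set $U$ contains the ball of radius $\eps$ about $a(X)$. At such points,
\[
c\,\eps^{2N}\le\int_U\psi_z\,dz\le C\eps^{2N},\qquad \int_U|a-z|^q\psi_z\,dz\le C\eps^{2N+q}.
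\]
Dividing by $\eps^{2N}$, we arrive at
\[
\|\cD v\|^q\le C\|L^av\|^q+C\eps^q\|\cD v\|^q+C\eps^{-2N}\sum_j\langle B_j^bv\rangle_j^q.
\]
Choose $\eps$ so that $C\eps^q\le1/2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We rescale to $\lambda=1$ in Step 1. Steps 2 and 3 treat $p=q$ by means of a finite partition of unity, and Step 4 removes this restriction.

\medskip
\emph{Step 1: scaling.} Let $R\ge1$ be a constant to be chosen, and assume that $\mu:=\lambda^{1/2m}\ge R^2/R_0$. Replace $u$ by $u(t/\lambda,x/\mu)$, $T$ by $\lambda T$, and $\omega$ by $\omega(t/\lambda)$, which has the same $A_p$-constant. The new coefficients are
\[
\mu^{|\alpha|-2m}a_\alpha(t/\lambda,x/\mu),\qquad \mu^{|\beta|-m_j}b_{j\beta}(t/\lambda,x/\mu),
\]
and we keep the old names for them. They have the following properties.
\begin{enumerate}[(i)]
\item $|a_\alpha|\le C/R$ for $|\alpha|<2m$, and $\|b_{j\beta}\|_{(s_j)}\le C/R$ on the boundary for $|\beta|<m_j$.
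\item For $|\beta|=m_j$, $|b_{j\beta}|\le K$. The $x$-derivatives of $b_{j\beta}$ of orders $1,\dots,s_j$ and its H\"older seminorm in $t$ are at most $K/R^2$. In particular, $|b(X)-b(Y)|\le C|X-Y|/R^2$.
\item (A) and (LS) hold with $R$ in place of $R_0$.
\end{enumerate}
Put $L=\partial_t+1+A$. We claim that, for suitable $\rho$ and $R$,
\begin{equation}\label{goal}
\|\cD u\|_{p,q,\omega}\le C\|Lu\|_{p,q,\omega}+C\sum_j\|\cN_{s_j}(B_ju|_{x_1=0})\|_{L_p(I,\omega)}.
\end{equation}
When we scale back and cancel the common power of $\mu$, the left side becomes comparable to that of \eqref{est}, and $Lu$ becomes $f$. The function under the $j$th boundary norm becomes
\[
\lambda^{k_j}\|g_j(t)\|_q+[g_j(t)]_{2mk_j}+\Theta g_j(t).
\]
By Lemma \ref{lem:bdry}(c), \eqref{goal} therefore implies the theorem, with $\lambda_0=(R^2/R_0)^{2m}$.

\medskip
\emph{Step 2: a partition of unity.} Extend $\bc=(a,b)$ evenly in $x_1$. Then $\osc(a,Q)\le C\rho$ for all cylinders $Q\subset\R^{d+1}$ of radius at most $R$. Let $\phi\ge0$ be smooth, of integral one, and supported in $\{|X|<1/8\}$. Let $\bar\bc=(\bar a,\bar b)$ be the convolution of $\bc$ with $R^{-n}\phi(t/R^{2m},x/R)$. Then
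\begin{equation}\label{moll}
|\partial_t^lD^\gamma\bar\bc|\le C_{l\gamma}R^{-2ml-|\gamma|},\qquad |b-\bar b|\le C/R,\qquad \|a-\bar a\|_{\BMO}\le C\rho.
\end{equation}
The first bound is clear and the second follows from (ii). For the third, note that $\bar a$ is an average of translates of $a$. So $\osc(a-\bar a,Q)\le C\rho$ if $Q$ has radius at most $R$. If $Q$ has radius $R/2$, take a cylinder $Q'$ of radius $R$ that contains its $R/8$-neighborhood. Then
\[
(|a-\bar a|)_Q\le\frac C{|Q'|^2}\int_{Q'}\int_{Q'}|a(X)-a(Y)|\,dX\,dY\le C\rho.
\]
By covering, $(|a-\bar a|)_Q\le C\rho$ for all larger cylinders as well.

Let $0<\delta\le\delta_0/3$. The values of $\bar\bc$ lie in a ball whose radius depends only on $K,m,d$. On this ball choose a finite smooth partition of unity $(\chi_\ell)$, with $\chi_\ell$ supported within distance $\delta$ of a point $\bc_\ell=(a_\ell,b_\ell)$. Let $\vartheta\in C^\infty(\R)$ equal $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. The functions
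\begin{equation}\label{cut}
\chi_\ell(\bar\bc)\,\vartheta(x_1/R)\qquad\text{and}\qquad \chi_\ell(\bar\bc)\,\big(1-\vartheta(x_1/R)\big)
\end{equation}
add up to $1$. Their number is at most $C_\delta$, and by \eqref{moll} their derivatives of orders $1,\dots,4m$ are bounded by $C_\delta/R$. Here and below, $C$ is independent of $\delta$ and $R$, and $C_\delta$ is independent of $R$.

\medskip
\emph{Step 3: the case $p=q$.} Let $u\in C_c^\infty(\R^{d+1})$. Let $\eta$ be a function of the first kind in \eqref{cut}, and put
\[
v=\eta u,\qquad a^*=a-\bar a+a_\ell.
\]
Fix $\rho$ so small that \eqref{moll} gives $\|a^*\|_{\BMO}\le\rho_1$, and take $R$ so large that $|b-\bar b|\le\delta$. On $\supp v$ we have $|a^*-a|\le\delta$, $|b_\ell-b|\le2\delta$, and $x_1\le2R$. By (iii), $\dist((a^*,b_\ell),\cK)\le\delta_0$ almost everywhere on $\Omega\cap\supp v$. Proposition \ref{prop:freeze} gives
\[
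\|\cD v\|\le C\|L^{a^*}v\|+C\sum_j\langle B_j^{b_\ell}v\rangle_j.
\]

By (i), $|L^{a^*}v-Lv|\le C(\delta+1/R)|\cD v|$. For the boundary terms, choose a smooth $\tilde\chi$ with $0\le\tilde\chi\le1$, equal to $1$ on $\supp\chi_\ell$ and supported within distance $2\delta$ of $\bc_\ell$. Then
\[
B_j^{b_\ell}v-B_jv=\sum_{|\beta|=m_j}\tilde\chi(\bar\bc)(b_\ell-b)_{j\beta}D^\beta v-\sum_{|\beta|<m_j}b_{j\beta}D^\beta v.
\]
By (i), (ii), and \eqref{moll}, every coefficient on the right has $\|\cdot\|_{(s_j)}$-norm at most $C\delta+C_\delta/R$. Lemma \ref{lem:bdry}(a),(b) now yields
\[
\|\cD v\|\le C\|Lv\|+C\sum_j\langle B_jv\rangle_j+(C\delta+C_\delta/R)\|\cD v\|.
\]
Fix $\delta$, and then take $R$ large, so that the last term can be absorbed.

By Leibniz's rule, each term of $Lv-\eta Lu$ and of $B_jv-\eta B_ju$ contains a derivative of $\eta$. Using Lemma \ref{lem:bdry}(a),(b) again, we obtain
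\begin{equation}\label{piece}
\|\cD(\eta u)\|\le C_\delta\|Lu\|+C_\delta\sum_j\langle B_ju\rangle_j+\frac{C_\delta}R\|\cD u\|.
\end{equation}
If $\eta$ is of the second kind in \eqref{cut}, then $\eta u$ vanishes for $x_1\le R$. The same argument, with the second part of Proposition \ref{prop:freeze}, gives \eqref{piece} without boundary terms.

Sum \eqref{piece} over the finitely many $\eta$, and fix $R$ so large that $\|\cD u\|$ can be absorbed. This proves \eqref{goal} for $p=q$ and $u\in C_c^\infty(\R^{d+1})$. The constants $\rho$, $R$, and $C$ depend on the weight only through an upper bound for $[\omega]_q$.

\medskip
\emph{Step 4: the general case.} Given $p$ and $\omega\in A_p(\R)$, take $\Lambda$ from (W3). Choose $\rho$ and $R$ so that Step 3 applies to all weights with $A_q$-constant at most $\Lambda$. Applying (W3) to the functions
\[
1_I(t)\|\cD u(t)\|_q\qquad\text{and}\qquad 1_I(t)\Big(\|Lu(t)\|_q+\sum_j\cN_{s_j}(B_ju|_{x_1=0})(t)\Big),
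\]
we obtain \eqref{goal} for $u\in C_c^\infty(\R^{d+1})$. By Lemma \ref{lem:bdry}(a),(b), both sides of \eqref{goal} are continuous on $W^{1,2m}_{p,q,\omega}(\Omega)$. So \eqref{goal} holds on this space by density, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{AV} M. S. Agranovich and M. I. Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys 19 (1964), no. 3, 53--157.

\bibitem{ABKP} J. \'Alvarez, R. J. Bagby, D. S. Kurtz, and C. P\'erez, \emph{Weighted estimates for commutators of linear operators}, Studia Math. 104 (1993), 195--209.

\bibitem{CFL} F. Chiarenza, M. Frasca, and P. Longo, \emph{$W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients}, Trans. Amer. Math. Soc. 336 (1993), 841--853.

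\bibitem{CRW} R. R. Coifman, R. Rochberg, and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976), 611--635.

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, \emph{Sharp weighted estimates for classical operators}, Adv. Math. 229 (2012), 408--441.

\bibitem{DHP} R. Denk, M. Hieber, and J. Pr\"uss, \emph{$\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math. Soc. 166 (2003), no. 788.

\bibitem{DHP07} R. Denk, M. Hieber, and J. Pr\"uss, \emph{Optimal $L^p$-$L^q$-estimates for parabolic boundary value problems with inhomogeneous data}, Math. Z. 257 (2007), 193--224.

\bibitem{DP} G. Di Fazio and D. K. Palagachev, \emph{Oblique derivative problem for elliptic equations in non-divergence form with VMO coefficients}, Comment. Math. Univ. Carolin. 37 (1996), 537--556.

\bibitem{DG1} H. Dong and C. Gallarati, \emph{Higher-order elliptic and parabolic equations with VMO assumptions and general boundary conditions}, arXiv:1702.03254.

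\bibitem{DG2} H. Dong and C. Gallarati, \emph{Higher-order parabolic equations with VMO assumptions and general boundary conditions with variable leading coefficients}, arXiv:1709.04337. Our references are to the arXiv text.

\bibitem{DK11} H. Dong and D. Kim, \emph{On the $L_p$-solvability of higher order parabolic and elliptic systems with BMO coefficients}, Arch. Ration. Mech. Anal. 199 (2011), 889--941.

\bibitem{DK18} H. Dong and D. Kim, \emph{On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights}, Trans. Amer. Math. Soc. 370 (2018), 5081--5130.

\bibitem{HHH} R. Haller-Dintelmann, H. Heck, and M. Hieber, \emph{$L^p$-$L^q$ estimates for parabolic systems in non-divergence form with VMO coefficients}, J. London Math. Soc. 74 (2006), 717--736.

\bibitem{Kry} N. V. Krylov, \emph{Parabolic and elliptic equations with VMO coefficients}, Comm. Partial Differential Equations 32 (2007), 453--475.

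\bibitem{Lin} N. Lindemulder, \emph{Maximal regularity with weights for parabolic problems with inhomogeneous boundary conditions}, J. Evol. Equ. 20 (2020), 59--108.

\bibitem{Lor} E. Lorist, \emph{On pointwise $\ell^r$-sparse domination in a space of homogeneous type}, J. Geom. Anal. 31 (2021), 9366--9405.

\bibitem{MV} M. Meyries and M. Veraar, \emph{Traces and embeddings of anisotropic function spaces}, Math. Ann. 360 (2014), 571--606.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Tri} H. Triebel, \emph{Interpolation theory, function spaces, differential operators}, North-Holland, 1978.

\end{thebibliography}

\end{document}
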